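# Free-space measurement-device-independent quantum key distribution without single-mode loss or adaptive optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free-space measurement-device-independent quantum key distribution (MDI-QKD) needs interference between two beams that turbulence has spread over many spatial modes. Experiments so far keep one of the $N$ received modes, which costs a factor of order $N$ in key rate unless the wavefronts are actively corrected. Here we prove that this cost can be avoided. A fixed passive relay detects all modes and pairs those clicks in which the two beams had the same complex amplitude ratio. For fully developed speckle, $2N$ detectors give at least 2/3 of the asymptotic mode-pairing rate with perfect adaptive optics, for every $N$. A larger fixed interferometer, still with $O(N)$ detectors, approaches 2/3 for every pair of wavefronts. The constant is optimal for mode pairing with a fixed relay at high loss and large $N$. The key is composably secure against general attacks. At high loss and $N\ge160$, its noiseless rate exceeds the capacity of an uncorrected single-mode link, even one with an ideal quantum repeater. The results are theoretical.

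---

MDI-QKD [1] lets two users obtain a key through an untrusted relay, which makes it attractive for urban and satellite networks. Cao *et al.* [2] brought it to free space and obtained $7.94\times10^{-8}$ secret bits per post-selected pulse over 19.2 km. Twin-field [3,4] and mode-pairing [5,6] protocols improve the rate from quadratic to linear in the transmittance of one arm. Li *et al.* [7] demonstrated twin-field QKD over 14.2 km of air, with $2.6\times10^{-6}$ bits per post-selected pulse.

Both experiments make the beams indistinguishable by coupling each into a single-mode fibre. A telescope of diameter $D$ receives about $N=(D/r_0)^2$ modes, where $r_0$ is the Fried parameter, so most of the light is discarded. Ref. [2] quotes a typical penalty of 20 dB per arm, of which its adaptive optics (AO) recovers 3–6 dB. Ref. [7] identifies this coupling as its largest loss and regards it as irreplaceable. Recent AO reaches 12% coupling over 18 km but remains limited in strong turbulence [8]. The fibre also turns distortion into an intensity mismatch between the arms, which is treated by rejecting data [2,7,9] or by attenuation [10]. Detector arrays [11] and multi-aperture entanglement swapping [12] have been modelled, but we know of no twin-field rate for a passive relay that is proved independent of $N$.

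Here we obtain such a rate and determine its best constant within mode pairing. The users' signal states are those of ordinary mode-pairing QKD. The changes are in the relay and in the choice of pairs.

We first fix the model used to compute rates. Security does not depend on it. In each round, Alice's and Bob's pulses reach the relay, Charlie, in spatial modes given by unit vectors $u,v\in\mathbb C^N$. The transmittances $\eta_A,\eta_B\le\eta_{\max}<1$ count all the collected light and include the detector efficiency. These quantities form a stationary ergodic process, independent of the users' settings. Polarisation and temporal modes are matched, as in Refs. [2,7]. Charlie has a fixed passive interferometer that acts on each round separately, followed by $K$ single-mode threshold detectors. For transmitted amplitudes $\alpha,\beta$, detector $k$ receives $a_k\alpha+b_k\beta$. We write $I_k=|a_k|^2$ and $J_k=|b_k|^2$. Dark counts are included later, in Table I.

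The obstacle is that the ratio $a_k:b_k$ is random in both modulus and phase. Suppose that each user emits one photon in one of two rounds, and let a qubit record which round. One click in each round, with coefficients $(a,b)$ and $(a',b')$, leaves the qubits in the state

$$ab'\,|01\rangle+a'b\,|10\rangle .$$

If $a:b=a':b'$, this is exactly a Bell state, whatever the common ratio is. The clicks may come from different detectors at distant times, and $u$ and $v$ may be orthogonal.

Two known ideas lie behind this observation. Mode-resolved detection restores the interference of distinguishable photons [13]. A parity projection on two equally unbalanced states concentrates their entanglement [14], and monitored imbalance has been exploited in graph-state growth [15]. We use these ideas as a rule for pairing clicks across modes and time.

The protocol runs for $n$ rounds.

1. Each user sends a coherent pulse with a uniformly random phase and an intensity $s\in\{0,\nu,\mu\}$ chosen with probability $p_s$, where $0<\nu<\mu$.
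2. Charlie keeps the rounds in which exactly one detector clicks. He labels each click by a unit vector $\psi_c\in\mathbb C^2$, from a finite list, that approximates the direction of $(a_k,b_k)$. He pairs clicks with equal labels at random and announces the pairs.
3. For each pair, each user announces a type: $Z_0$ for intensities $(0,0)$, $Z_s$ for $(s,0)$ or $(0,s)$, $X$ for $(\nu,\nu)$, or "other". For type $X$, the phase difference $\varphi$ of the two pulses is also announced.
4. Pairs of type $(Z_\mu,Z_\mu)$ are key pairs. The raw bit is the position of the nonempty pulse, and Bob flips his. Error correction, verification and privacy amplification follow.

The labels can be computed afterwards from interleaved reference pulses, as the phase and efficiencies of a single mode are in Ref. [7]. No feedback acts on the optics. Rates below are per signal round.

For an arbitrary relay and an arbitrary coherent attack, the key is $2\epsilon$-secure if its length is

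$$\ell=\Big\lfloor n_L\big[1-h(m_U/n_L)\big]-\mathrm{leak}-2\log_2(1/\epsilon)\Big\rfloor . \tag{1}$$

Here $h$ is the binary entropy and "leak" counts the bits disclosed in correction and verification. The quantities $n_L$ and $m_U$ are explicit functions of the observed counts (Sec. S1). Security of mode pairing is known [5,16]. We give a short proof that allows Charlie to choose the pairs in any way.

Our main result concerns the rate. Let $H(x,y)=2xy/(x+y)$ be the harmonic mean, with $H(0,0)=0$, and define

$$\eta_{\rm eff}=\mathbb E\sum_k H(I_k,J_k),\qquad \zeta=\mathbb E\sum_k\big|\langle\psi_{c(k)}^\perp|(a_k,b_k)\rangle\big|^2 . \tag{2}$$

The quantity $\zeta$ measures the error of the labels. It tends to zero for accurate references and a fine list. We prove in Sec. S2 that the asymptotically achievable rate satisfies

$$R\ \ge\ \kappa\,\eta_{\rm eff}\left[1-h\!\left(e^{\eta_{\max}}\zeta/\eta_{\rm eff}\right)\right],\qquad \kappa=\frac1{27e}, \tag{3}$$

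whenever the argument of $h$ is at most 1/2. Perfect AO with $\eta_A=\eta_B=\eta$ gives $\eta_{\rm eff}=\eta$, so the benchmark is $\kappa\eta$. In general $\eta_{\rm eff}$ depends only on the two intensity patterns, and all optical phases have dropped out.

Matching the ratios is the optimal pairing rule at high loss. Consider any rule based on the channel and the click record, and any signal intensity and sending probability common to both users. Then the key from single-photon key pairs obeys

$$R\le\kappa\,\eta_{\rm eff}/(1-\eta_{\max}). \tag{4}$$

It remains to find how large $\eta_{\rm eff}$ can be without wavefront control. The simplest relay splits each beam into $N$ orthogonal modes and combines corresponding modes on $N$ balanced beam splitters. We call it the array relay. The following three statements are proved in Sec. S3.

First, suppose that the two arms fluctuate independently and have the same mean intensity pattern, of total transmittance $\eta$. If the scintillation index of each mode is at most $\sigma_I^2$, the array relay gives

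$$\eta_{\rm eff}\ge\eta/(1+\sigma_I^2). \tag{5}$$

In particular, distortions that change only the phases of the modes cost nothing.

Second, consider fully developed speckle: $u$ and $v$ are independent and uniformly distributed, $N\ge2$, and $\eta_A=\eta_B=\eta$. The array relay is then optimal among all fixed relays, and

$$\max\eta_{\rm eff}=c_N\eta,\qquad \frac23\le c_N\le\frac23\,\frac N{N-1}. \tag{6}$$

With unequal arms it gives at least $c_NH(\eta_A,\eta_B)$. Equations (3), (4) and (6) show that 2/3 is the exact fraction of the benchmark attainable at high loss and large $N$.

Third, no assumption on the distribution of the wavefronts is needed. For every $0<\delta<2/3$ there is a fixed relay with $K=2\lceil200N\delta^{-2}\ln(41/\delta)\rceil$ detectors such that

$$\sum_kH(I_k,J_k)\ \ge\ \left(\tfrac23-\delta\right)\min(\eta_A,\eta_B)\qquad\text{for all }u,v. \tag{7}$$

A receiver that keeps one mode cannot match this scaling with a controller of fixed size. Suppose that Alice's speckle passes through an AO system with $S$ possible settings and then enters a single-mode fibre. Allow the best setting to be chosen instantly. Then every protocol, including those with quantum memories, has

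$$R\le-\log_2(1-\eta)\,\frac{1+\ln S}{N} \tag{8}$$

(Sec. S4). Our rate of at least $\frac23\kappa\eta\approx0.0091\eta$ exceeds this by a factor proportional to $N$ at fixed $S$. Without AO ($S=1$) and at high loss, it is larger for all $N\ge160$. For comparison, a 40-cm telescope [7] with $r_0$ between 0.5 and 5 cm [2] has $(D/r_0)^2$ between 64 and 6400.

Table I evaluates the formulas for a link modelled on Ref. [2]. We take $N=100$ and $\eta=0.1$, and treat the mode splitter as lossless. The fibre receiver is granted the full 6 dB gain of AO and no fading. Its transmittance is then 0.004, or 24 dB, close to the 20 and 23 dB design values of Ref. [2].

| Receiver and protocol | Conditions | Key bits per round |
|---|---|---|
| Fibre and AO, mode pairing [5,6] | noiseless, asymptotic | $5.5\times10^{-5}$ |
| Fibre and AO, phase matching [4] | noiseless, asymptotic | $2.9\times10^{-4}$ |
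| Array relay, this work | noiseless, asymptotic | $9.1\times10^{-4}$ |
| Array relay, this work | noisy, asymptotic | $5.2\times10^{-4}$ |
| Array relay, this work | noisy, $n=2\times10^{12}$ | $8.5\times10^{-5}$ |

**Table I.** Values of closed-form expressions (Sec. S5). The noisy rows use the dark-count probability, misalignment errors, correction efficiency and security parameter of Ref. [2]. The phase-matching row is the loss-only rate of Ref. [4], which is 0.0714 times the transmittance of one arm.

The finite-size value is about a thousand times the rate measured in Ref. [2], but much of that factor is due to mode pairing itself. The gain due to the present relay is a factor of 17 over ideal mode pairing and a factor of 3 over ideal phase matching. Both factors grow in proportion to $N$ when the gain of the AO is fixed.

In summary, free-space MDI-QKD can have a rate proportional to all the collected light, with neither a single-mode filter nor wavefront correction. The price is $O(N)$ detectors, with their dark counts and background light. The ratio of signal to background is that of one uncorrected mode, so the method raises the rate but does not extend the noise-limited range. Where nearly perfect AO is available, it remains better by a constant factor. The optimality of 2/3 concerns mode pairing, and the best constant over all protocols is open. The scheme has not been tested experimentally.

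## S1. Finite-key security

**Estimators.** Fix $0<\Delta\le\pi/2$ and put $\sigma=\sin\Delta/\Delta$. Let

$$w_0=p_0^2,\quad w_s=2p_0p_se^{-s}\ (s>0),\quad w_X=p_\nu^2e^{-2\nu},\quad \Omega=(w_\mu\mu)^2 .$$

With $\#$ counting pairs of the stated types, and angles taken modulo $2\pi$, define

$$z_{st}=\frac{\#(Z_s,Z_t)}{w_sw_t},\qquad F_s=z_{ss}-z_{s0}-z_{0s}+z_{00},$$

$$x=\frac\pi\Delta\,\frac{\#(X,X;\ |\varphi_A-\varphi_B-\pi|\le\Delta)}{w_X^2},\qquad x'=\frac{\#(X,Z_0)+\#(Z_0,X)}{w_Xw_0}.$$

We use decoy combinations of the standard form [17],

$$f=\Omega\,\frac{\mu^3F_\nu-\nu^3F_\mu}{\mu^2\nu^2(\mu-\nu)},\qquad g=\Omega\,\frac{x-x'+z_{00}}{4\nu^2(1+\sigma)} .$$

Both are linear in the counts, so $f=\sum_jf_j$ and $g=\sum_jg_j$, where $j$ runs over pairs. Fix $\tau>0$ in advance such that $\tau(1+|f_j|)$ and $\tau(1+|g_j|)$ never exceed 1/2. With $\Lambda=\ln(32/\epsilon^2)$, set

$$n_L=f-\tau\sum_j(1+|f_j|)^2-\frac\Lambda\tau,\qquad m_U=g+\tau\sum_j(1+|g_j|)^2+\frac\Lambda\tau . \tag{9}$$

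No key is output unless $n_L>0$, $0\le m_U\le n_L/2$ and $\ell>0$. The syndrome length is fixed by the public counts. A verification hash of $\lceil\log_2(1/\epsilon)\rceil$ bits gives $\epsilon$-correctness.

**Source replacement.** Let $P_r=\sum_sp_se^{-s}s^r/r!$. Each pulse can be prepared by sending half of $\sum_r\sqrt{P_r}\,|r\rangle|r\rangle$ and measuring the other half with the POVM

$$p_s|e_{s\theta}\rangle\langle e_{s\theta}|\frac{d\theta}{2\pi},\qquad \langle e_{s\theta}|r\rangle=\frac{e^{-s/2}s^{r/2}e^{ir\theta}}{\sqrt{r!P_r}} .$$

We postpone these measurements until the pairs have been announced. A user never reveals or uses the common phase of a pair. The resulting POVM therefore commutes with that user's total photon number $r$ in the pair, which we may measure first.

Expanding in $r$, the elements for type $Z_s$ and for type $X$ with difference $\varphi$ are

$$w_s\sum_r\frac{s^r}{r!}\hat Z_r\qquad\text{and}\qquad w_X\sum_r\frac{(2\nu)^r}{r!}\hat X_r(\varphi)\frac{d\varphi}{2\pi}.$$

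Here $\hat Z_r=(|r,0\rangle\langle r,0|+|0,r\rangle\langle0,r|)/(2P_0P_r)$, each $\hat X_r(\varphi)$ is positive, and $\hat X_0=\hat Z_0$. The sector $r=1$ is a qubit, on which

$$\hat Z_1=\frac{\mathbb 1}{2P_0P_1},\qquad \hat X_1(\varphi)=\frac{|\varphi\rangle\langle\varphi|}{P_0P_1},\qquad|\varphi\rangle=\frac{|0\rangle+e^{i\varphi}|1\rangle}{\sqrt2}.$$

Let $\chi_j$ indicate that pair $j$ is a key pair with one photon from each user. Its POVM element $\hat\chi=\Omega\hat Z_1\otimes\hat Z_1$ is proportional to the identity on the two qubits, so this event can be identified without disturbing them.

In a virtual protocol, these two qubits are both measured in the Pauli $X$ basis or both in the $Y$ basis, at random. Let $E_j$ indicate unequal results, with $E_j=0$ when $\chi_j=0$. Its element is $\hat E=\hat\chi\,(\Psi^-+\Pi/2)$. Here $\Psi^\pm$ project on $(|01\rangle\pm|10\rangle)/\sqrt2$, and $\Pi$ projects on the span of $|00\rangle,|11\rangle$.

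**Operator inequalities.** Let $\hat f$ and $\hat g$ be the operators giving the means of $f_j$ and $g_j$. In both, all terms with a zero photon number cancel. For $r,r'\ge1$, the coefficient of $\hat Z_r\otimes\hat Z_{r'}$ in $\hat f$ is

$$\Omega\,\frac{\mu^3\nu^{r+r'}-\nu^3\mu^{r+r'}}{r!\,r'!\,\mu^2\nu^2(\mu-\nu)} .$$

It equals $\Omega$ for $r=r'=1$ and is nonpositive otherwise. Hence $\hat f\le\hat\chi$.

The remaining terms of $\hat g$ are all positive. The average of $|\varphi_A\rangle\langle\varphi_A|\otimes|\varphi_B\rangle\langle\varphi_B|$ over the accepted phases is

$$\tfrac14\left[\Pi+(1+\sigma)\Psi^-+(1-\sigma)\Psi^+\right]\ \ge\ \tfrac{1+\sigma}4\left(\Psi^-+\Pi/2\right). \tag{10}$$

Keeping only the term $r=r'=1$ gives $\hat g\ge\hat E$.

**Fluctuations.** Measure the pairs in order. The operator inequalities hold in every conditional state, so $Y_j=f_j-\chi_j$ has nonpositive mean given the past. Thus $\prod_j(1+\tau Y_j)$ is a nonnegative supermartingale, as in Ref. [18]. We apply Markov's inequality and $\ln(1+y)\ge y-y^2$, valid for $y\ge-1/2$. Except with probability $e^{-\Lambda}$,

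$$\sum_jY_j\le\tau\sum_jY_j^2+\Lambda/\tau .$$

The same holds for $Y_j=E_j-g_j$. Therefore, except with probability $\epsilon^2/16$,

$$n_{11}:=\sum_j\chi_j\ge n_L,\qquad\sum_jE_j\le m_U. \tag{11}$$

This probability is an average over the string of virtual bases. For the given attack, fix a string for which the bound holds.

**Secrecy.** Give Eve the record $\Theta$ of all announcements, the total photon numbers, and the raw bits of key pairs with $\chi_j=0$. Give her also a purification of the remaining $n_{11}$ qubit pairs. The record fixes $\ell$. Let $q(\Theta)$ be the conditional probability that (11) fails.

If $q<1$, project the state on the error patterns allowed by (11) and normalise. This moves it by trace distance $\sqrt q$. There are at most $2^{n_{11}h(m_U/n_L)}$ allowed patterns. The uncertainty relation $H_{\min}(Z_A|E)+H_{\max}(X_A|B)\ge n_{11}$ [19], with $X_A$ denoting the virtual outcomes, then gives

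$$H_{\min}(Z_A|E)\ge n_L[1-h(m_U/n_L)]$$

for the projected state. Disclosure lowers this by at most "leak". Restricting the unnormalised state to successful verification does not lower it [20].

By the leftover hashing lemma [20], hashing a string of min-entropy $H_{\min}$ to $\ell$ bits leaves distance at most $\frac12 2^{(\ell-H_{\min})/2}$ from an ideal key. With Eq. (1) this is at most $\epsilon/2$. The actual distance is thus at most $2\sqrt q+\epsilon/2$, which is trivially true for $q=1$ as well. Averaging over $\Theta$ gives at most $2\sqrt{\epsilon^2/16}+\epsilon/2=\epsilon$. Together with correctness, this proves the claim for Eq. (1).

## S2. Key rate and optimal pairing

**Proof of Eq. (3).** We take the labels to be jointly stationary and ergodic with the channel, and independent of the private settings. Let $M_c$ be the POVM element, on the two transmitted modes and averaged over the channel, for a single click with label $c$. It vanishes on the vacuum. On the one-photon space it is

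$$\begin{pmatrix}A_c&C_c\\C_c^*&B_c\end{pmatrix}=\mathbb E\sum_{k:\,c(k)=c}\begin{pmatrix}I_k&a_k^*b_k\\a_kb_k^*&J_k\end{pmatrix}. \tag{12}$$

Let $Q_c$ be the probability of such a click, and omit labels with $Q_c=0$. By the ergodic theorem, label $c$ supplies $Q_c/2$ pairs per round. Random matching makes their empirical distribution converge to the product of two single-click distributions. Hence a two-round preparation $\rho$ yields, per round and per unit prior probability, $\sum_c\operatorname{tr}[(M_c\otimes M_c)\rho]/(2Q_c)$ pairs.

Take $n\to\infty$ with $\tau=n^{-1/2}$, so that the corrections in Eq. (9) are $O(\sqrt n)$. The yields just given are bounded, so the terms with $r+r'\ge3$ contribute $O(\nu)$ to $f/n$ and $g/n$.

When each user emits one photon, $M_c\otimes M_c$ vanishes on $\Pi$, because one round is then empty. Its eigenvalues on $\Psi^\pm$ are $A_cB_c\pm|C_c|^2$. Now let $\nu,\Delta,p_\nu\to0$. Write $p=p_\mu$ and $\xi=p(1-p)\mu e^{-\mu}$, so that $\Omega=4\xi^2$. Using the left side of Eq. (10),

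$$\frac{n_L}n\to\xi^2\sum_c\frac{A_cB_c}{Q_c},\qquad\frac{m_U}n\to\xi^2\sum_c\frac{A_cB_c-|C_c|^2}{2Q_c}.$$

A bit error would also require a click in an empty round, so the leak is $o(n)$.

If the detectors receive mean photon numbers $y_l$, the probability that only detector $k$ clicks lies between $y_ke^{-\sum_ly_l}$ and $y_k$. Passivity gives $\sum_ly_l\le2\mu\eta_{\max}$. Averaging over the settings,

$$e^{-2\mu\eta_{\max}}\,p\mu(A_c+B_c)\le Q_c\le p\mu(A_c+B_c). \tag{13}$$

Choose $p=1/3$ and $\mu=1/2$, so that $\xi^2/(2p\mu)=\kappa$. The function $H$ is concave and homogeneous, hence superadditive. Therefore

$$\lim n_L/n\ge\kappa\sum_cH(A_c,B_c)\ge\kappa\,\eta_{\rm eff}.$$

The determinant of (12) is at most its trace times its smaller eigenvalue. That eigenvalue is at most the contribution of label $c$ to $\zeta$. By Eq. (13), $\lim m_U/n\le\kappa e^{\eta_{\max}}\zeta$. Substitution in Eq. (1) proves Eq. (3).

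**Proof of Eq. (4).** Let each user send intensity $\mu$ with probability $p$ and vacuum otherwise. Condition on the channel and the click record, both of which Eve may know. The rounds are then independent, and the pairing reveals nothing further.

Consider two paired clicks with intensities $(I,J)$, $(I',J')$ and probabilities $Q,Q'$. They form a single-photon key pair with one or the other bit value with probabilities

$$y=\frac{\xi^2IJ'}{QQ'},\qquad y'=\frac{\xi^2JI'}{QQ'} .$$

The key rate is at most the entropy of these bits given Eve's record and the knowledge of which pairs are single-photon key pairs. Since $h(t)\le2\sqrt{t(1-t)}$, this pair contributes at most

$$(y+y')\,h\!\left(\frac y{y+y'}\right)\le2\sqrt{yy'}\le\xi^2\left(\frac{IJ}{Q^2}+\frac{I'J'}{Q'^2}\right).$$

The right side is a sum over the two clicks. So, for any pairing, the mean entropy per round is at most $\xi^2\,\mathbb E\sum_kI_kJ_k/Q_k$. The lower bound in Eq. (13) also holds for each detector and channel realisation, which gives

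$$R\le\tfrac12\,p(1-p)^2\,\mu e^{-2\mu(1-\eta_{\max})}\,\eta_{\rm eff}.$$

Maximising over $p$ and $\mu$ proves Eq. (4).

## S3. Fixed relays

Let $X_j,Y_j$ be the transmittances of the two arms into mode $j$. Both detectors behind beam splitter $j$ have $(I,J)=(X_j,Y_j)/2$. The array relay therefore has $\eta_{\rm eff}=\sum_j\mathbb EH(X_j,Y_j)$.

**Proof of Eq. (5).** Let $X,Y$ be independent, with mean $m$ and second moments at most $m^2(1+\sigma_I^2)$. By the Cauchy–Schwarz inequality,

$$\mathbb EH(X,Y)\ge\frac{2(\mathbb EXY)^2}{\mathbb E[XY(X+Y)]}\ge\frac m{1+\sigma_I^2}.$$

Summing over the modes gives the claim.

**Proof of Eq. (6).** Put $X=|u_1|^2$, $Y=|v_1|^2$ and $c_N=N\,\mathbb EH(X,Y)$. The array relay attains $c_N\eta$.

Any fixed relay has $a_k=\sqrt\eta\langle x_k|u\rangle$ and $b_k=\sqrt\eta\langle y_k|v\rangle$ for fixed vectors $x_k,y_k$. Passivity gives $\sum_k|x_k\rangle\langle x_k|\le\mathbb 1$, so $\sum_k\|x_k\|^2\le N$, and likewise for $y_k$. The function $\Phi(s,t)=\mathbb EH(sX,tY)$ is concave, symmetric and homogeneous, so $\Phi(s,t)\le\frac12(s+t)\Phi(1,1)$. By unitary invariance,

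$$\eta_{\rm eff}=\eta\sum_k\Phi(\|x_k\|^2,\|y_k\|^2)\le c_N\eta .$$

To bound $c_N$, take independent Gamma variables $\Gamma,\Gamma'$ of shape $N$ and unit scale. Then $X\Gamma$ and $Y\Gamma'$ are independent unit exponentials. Their harmonic mean is $2TU(1-U)$, where $T$ is Gamma of shape 2 and $U$ is independent and uniform on $[0,1]$. Hence

$$\mathbb EH(X\Gamma,Y\Gamma')=\tfrac23,\qquad\mathbb E\big[H(X\Gamma,Y\Gamma')^2\big]=\tfrac45. \tag{14}$$

The function $H(X\Gamma,Y\Gamma')$ is concave in $(\Gamma,\Gamma')$ and convex in $(1/\Gamma,1/\Gamma')$. Since $\mathbb E\Gamma=N$ and $\mathbb E\Gamma^{-1}=1/(N-1)$, Jensen's inequality gives $c_N(N-1)/N\le2/3\le c_N$.

For unequal arms, put $t=\eta_A/(\eta_A+\eta_B)$. Then

$$H(\eta_AX,\eta_BY)=H(\eta_A,\eta_B)\,\frac{XY}{tX+(1-t)Y}.$$

The mean of the last factor is convex in $t$ and symmetric about $t=1/2$. It is therefore at least its value there, $c_N/N$.

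**Proof of Eq. (7).** We use the random-subspace method [21]. Send the beams through contractions $V,V':\mathbb C^N\to\mathbb C^M$, where $M=K/2$. Any contraction can be built from passive optics and loss. Combine corresponding outputs on balanced beam splitters. Since $H$ is increasing and homogeneous, it suffices to find $V,V'$ with

$$\mathcal C(u,v):=\sum_{j=1}^MH\big(|(Vu)_j|^2,|(V'v)_j|^2\big)\ge\tfrac23-\delta\quad\text{for all unit }u,v.$$

Let $G,G'$ be $M\times N$ matrices with independent complex Gaussian entries of variance $1/M$. Put $t=0.3\delta$ and $\rho=\delta/20$. The unit sphere has a $\rho$-net of size at most $(1+2/\rho)^{2N}\le(41/\delta)^{2N}$.

For fixed $u$, $\|Gu\|^2$ is the average of $M$ unit exponentials. It exceeds $1+t$ with probability at most $e^{-M[t-\ln(1+t)]}\le e^{-Mt^2/4}$.

For fixed $u,v$, the sum $\mathcal C$ formed from $G,G'$ is the average of $M$ independent nonnegative variables with the moments (14). Chernoff's method, with $e^{-y}\le1-y+y^2/2$, shows that it falls below $2/3-t$ with probability at most $e^{-5Mt^2/8}$.

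The probability of any such failure on the net is at most

$$3(41/\delta)^{4N}e^{-0.0225M\delta^2}\le3(41/\delta)^{-N/2}<1 .$$

Fix $G,G'$ with no failure. The net bound implies $\|G\|^2,\|G'\|^2\le\gamma:=(1+t)/(1-\rho)^2$, so $V=G/\sqrt\gamma$ and $V'=G'/\sqrt\gamma$ are contractions.

Moving $u$ to the nearest net point changes the vector $(|(Vu)_j|^2)_j$ by at most $2\rho$ in $\ell_1$ norm, and similarly for $v$. Both partial derivatives of $H$ lie in $[0,2]$. Thus, for all $u,v$,

$$\mathcal C(u,v)\ge\frac{2/3-t}\gamma-8\rho\ge\frac23-\frac{5t}3-\frac{28\rho}3>\frac23-\delta .$$

## S4. Bound for single-mode receivers

Setting $i$ of the AO couples a fraction $|\langle\phi_i|u\rangle|^2$ into the fibre, for some vector with $\|\phi_i\|\le1$. Let $T$ be the largest of the $S$ fractions. As in limited-feedback beamforming [22], a union bound gives $\Pr(T>y)\le S(1-y)^{N-1}$. With $y_0=1-S^{-1/(N-1)}\le\ln S/(N-1)$,

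$$\mathbb ET\le y_0+\int_{y_0}^1S(1-y)^{N-1}dy=y_0+\frac{1-y_0}N\le\frac{1+\ln S}N .$$

Merging Charlie with Bob can only increase the key capacity. What remains is a fading pure-loss channel of transmittance $\eta T$. Its two-way assisted key capacity is at most $\mathbb E[-\log_2(1-\eta T)]$ [23]. Convexity gives $-\log_2(1-\eta T)\le-T\log_2(1-\eta)$, and Eq. (8) follows.

## S5. Evaluation with noise

For the noisy rows of Table I, we use number-resolving detectors and keep the rounds with exactly one count. Each of the $K=200$ detectors has Poisson background of mean $d=7\times10^{-7}$. Label $c$ then occurs with probability

$$e^{-Kd-\eta(|\alpha|^2+|\beta|^2)}\left[A_c|\alpha|^2+B_c|\beta|^2+2\operatorname{Re}(C_c\alpha^*\beta)+D_c\right].$$

We make three modelling choices.

- Background is distributed over the labels as the signal is: $D_c=b(A_c+B_c)$, with $b=Kd/(2\eta)=7\times10^{-4}$.
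- Misalignment and label errors together give a 3% phase error: $|C_c|^2=0.94A_cB_c$.
- The sum $\sum_cH(A_c,B_c)$ equals the lower value $2\eta/3$ from Eq. (6), while $\sum_c(A_c+B_c)=2\eta$.

Put $\lambda=1-\eta$, $m_0=\sum_sp_se^{-\eta s}$, $m_1=\sum_sp_sse^{-\eta s}$, and

$$W=\frac{n\eta\,e^{-Kd}}{6m_0(m_1+bm_0)} .$$

Multiplying the probabilities of two rounds as in Sec. S2, and averaging over phases, gives the nominal statistics

$$z_{ss}=We^{2\lambda s}\left(\tfrac12s^2+6bs+6b^2\right),\quad z_{s0}+z_{0s}=We^{\lambda s}(6bs+12b^2),\quad z_{00}=6b^2W,$$

$$x=We^{4\lambda\nu}\left[6(\nu+b)^2-1.88\,\sigma\nu^2\right],\qquad x'=We^{2\lambda\nu}(4\nu^2+12b\nu+12b^2).$$

The bit error rate due to background is $3(b\mu+b^2)/(\mu^2/2+6b\mu+6b^2)$, which is 1.03% at $\mu=0.4$. We add the 0.3% misalignment of Ref. [2] and charge $1.1\,h(0.0133)=0.112$ bits per key pair.

For the finite-size row, take $\mu=0.4$, $\nu=0.02$, $(p_0,p_\nu,p_\mu)=(\frac12,\frac14,\frac14)$, $\Delta=\pi/8$, $\tau=3\times10^{-6}$ and $2\epsilon=1.6\times10^{-6}$. These values are not optimised. Then

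$$W=3.309\times10^{11},\quad\Omega=4.493\times10^{-3},\quad f=7.365\times10^8,\quad g=6.56\times10^7 .$$

The sums of squares in Eq. (9) are below $3.3\times10^{11}$ and $3.1\times10^{12}$, respectively. Hence $n_L\ge7.24\times10^8$ and $m_U\le8.55\times10^7$. There are $1.56\times10^9$ key pairs, so the leak is $1.75\times10^8$ bits. Equation (1), evaluated on these nominal counts, gives $\ell\approx1.7\times10^8$.

For the asymptotic row, take $\mu=0.4$, $p_\mu=1/3$ and $\nu,\Delta,p_\nu\to0$. Then $W/n=0.1311$, $\Omega=0.01420$, $f=0.5038\,\Omega W$ and $g=0.0169\,\Omega W$. The leak is $2.19\times10^{-4}$ bits per round, and the rate is $5.2\times10^{-4}$.

## References

[1] H.-K. Lo, M. Curty and B. Qi, Phys. Rev. Lett. **108**, 130503 (2012); S. L. Braunstein and S. Pirandola, *ibid.* **108**, 130502 (2012).

[2] Y. Cao *et al.*, Phys. Rev. Lett. **125**, 260503 (2020), arXiv:2006.05088.

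[3] M. Lucamarini, Z. L. Yuan, J. F. Dynes and A. J. Shields, Nature **557**, 400 (2018).

[4] J. Lin and N. Lütkenhaus, Phys. Rev. A **98**, 042332 (2018).

[5] P. Zeng, H. Zhou, W. Wu and X. Ma, Nat. Commun. **13**, 3903 (2022), arXiv:2201.04300.

[6] Y.-M. Xie *et al.*, PRX Quantum **3**, 020315 (2022).

[7] Y.-H. Li *et al.*, arXiv:2503.17744.

[8] E. Rossi *et al.*, arXiv:2602.16680.

[9] W. Wang, F. Xu and H.-K. Lo, arXiv:1910.10137.

[10] B. J. Rollick, G. Siopsis and B. Qi, arXiv:2204.08011.

[11] Y. Yang, I. Afxenti and M. Safari, arXiv:2605.16678.

[12] S. Kumar, S. P. Dash and G. C. Alexandropoulos, arXiv:2611.10743.

[13] T. Legero *et al.*, Phys. Rev. Lett. **93**, 070503 (2004); M. Jachura *et al.*, arXiv:1504.05435.

[14] C. H. Bennett, H. J. Bernstein, S. Popescu and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).

[15] E. T. Campbell, J. Fitzsimons, S. C. Benjamin and P. Kok, Phys. Rev. A **75**, 042303 (2007).

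[16] Z.-H. Wang *et al.*, arXiv:2302.13481.

[17] X.-B. Wang, Phys. Rev. A **87**, 012320 (2013); F. Xu, M. Curty, B. Qi and H.-K. Lo, arXiv:1305.6965.

[18] Y. Zhang, S. Glancy and E. Knill, Phys. Rev. A **84**, 062118 (2011).

[19] M. Tomamichel and R. Renner, Phys. Rev. Lett. **106**, 110506 (2011).

[20] M. Tomamichel and A. Leverrier, Quantum **1**, 14 (2017).

[21] T. Figiel, J. Lindenstrauss and V. D. Milman, Acta Math. **139**, 53 (1977).

[22] K. K. Mukkavilli, A. Sabharwal, E. Erkip and B. Aazhang, IEEE Trans. Inf. Theory **49**, 2562 (2003).

[23] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017); S. Pirandola, Phys. Rev. Research **3**, 013279 (2021).
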